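# Testing Conditional Independence of Discrete Distributions at Every Confidence Level

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the sample complexity of testing conditional independence on $[\ell_1]\times[\ell_2]\times[n]$, up to constant factors, as a function of the three domain sizes, the total variation distance $\varepsilon$, and the failure probability $\delta$. For $\ell_1\ge\ell_2\ge 2$, $L=\ln(1/\delta)$, and $\varepsilon$ below an absolute constant, it is

$$\Theta\left(\min\left(\frac{n^{7/8}(\ell_1\ell_2)^{1/4}L^{1/8}}{\varepsilon},\frac{n^{6/7}(\ell_1\ell_2)^{2/7}L^{1/7}}{\varepsilon^{8/7}}\right)+\frac{n^{3/4}(\ell_1\ell_2)^{1/2}L^{1/4}}{\varepsilon}+\frac{(n\ell_1)^{2/3}(\ell_2L)^{1/3}}{\varepsilon^{4/3}}+\frac{\sqrt{n\ell_1\ell_2L}+L}{\varepsilon^2}\right).$$

Earlier work settled two cases: constant $\delta$, and $n=1$. Our bound improves on repeating the tester of Canonne, Diakonikolas, Kane and Stewart by a factor of $\Omega(\sqrt{\min(L,n\ell_1\ell_2)})$.

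With one parameter changed, the same algorithm is optimal up to constant factors in squared Hellinger distance. For that distance, the earlier general bounds lost polylogarithmic factors even for constant $\delta$.

The algorithm uses a regularized $\chi^2$ statistic and a threshold computed from the data. The main step of its analysis shows that the regularization, a form of flattening, fails only with exponentially small probability.

## 1 Introduction

### 1.1 Background

Consider a study that screens a million genetic markers for association with a trait $Y$. The subjects fall into $n$ strata according to a confounder $Z$. For each marker $X$, the question is whether any dependence between $X$ and $Y$ remains within the strata. If all million answers are to be right, each test must fail with probability well below $10^{-6}$. How many more subjects does this require than a single test at constant confidence?

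The hypothesis in question is the following.

**Definition 1.1 (Conditional Independence).** Discrete random variables $X,Y$ are *conditionally independent given $Z$* if the law of $(X,Y)$ given $Z=z$ is a product distribution whenever $\Pr[Z=z]>0$. We write $\mathcal P$ for the set of distributions on $[\ell_1]\times[\ell_2]\times[n]$ with this property.

Canonne, Diakonikolas, Kane and Stewart [CDKS18] gave the first sublinear tester for $\mathcal P$. Their main theorem concerns total variation distance and failure probability $1/3$. For $\ell_1\ge\ell_2$, it gives the sample bound

$$O\left(\max\left(\min\left(\frac{n^{7/8}(\ell_1\ell_2)^{1/4}}{\varepsilon},\frac{n^{6/7}(\ell_1\ell_2)^{2/7}}{\varepsilon^{8/7}}\right),\frac{n^{3/4}(\ell_1\ell_2)^{1/2}}{\varepsilon},\frac{(n\ell_1)^{2/3}\ell_2^{1/3}}{\varepsilon^{4/3}},\frac{\sqrt{n\ell_1\ell_2}}{\varepsilon^2}\right)\right).\tag{1}$$

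They proved matching lower bounds in several regimes. Kim [Kim22] repaired a step in the proof of (1). Later work extended the tester to continuous $Z$ [NBW21] and calibrated it by permutations [KNBW24].

Seyfried, Sen and Tomamichel [SST25] treated conditional mutual information through a reduction to Hellinger distance, with bounds that hold up to polylogarithmic factors. Most recently, Seyfried, Mishra, Sen and Tomamichel [SMST26] proved optimal lower bounds for the problems studied in [CDKS18] and [SST25].

Less is known when the failure probability $\delta$ is small. A majority vote multiplies (1) by $\log(1/\delta)$. This overhead is known to be excessive for identity testing [DGPP18], and for closeness and unconditional independence testing [DGKPP21]. To our knowledge, the optimal dependence on $\delta$ was open for conditional independence, even with binary $X$ and $Y$.

### 1.2 Our Contributions

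Throughout, $\ell_1\ge\ell_2\ge2$, $n\ge1$, $\varepsilon\in(0,1]$ and $\delta\in(0,1/3]$. We set
$$D=\ell_1\ell_2,\qquad L=\ln(1/\delta).$$
Let $d$ be either $d_{\rm TV}(p,q)=\frac12\|p-q\|_1$ or $H^2(p,q)=\frac12\|\sqrt p-\sqrt q\|_2^2$.

> $\mathcal T_d(\ell_1,\ell_2,n,\varepsilon,\delta)$: From independent samples of $p$, answer correctly with probability at least $1-\delta$ in each of two cases.
> - Completeness: if $p\in\mathcal P$, accept.
> - Soundness: if $d(p,\mathcal P)\ge\varepsilon$, reject.

Our main result characterizes this problem in total variation distance. Below, $\varepsilon_0>0$ is an absolute constant.

**Theorem 1.1.** *The problem $\mathcal T_{d_{\rm TV}}(\ell_1,\ell_2,n,\varepsilon,\delta)$ has a computationally efficient tester that uses*

$$O\left(\max\left(\min\left(\frac{n^{7/8}D^{1/4}L^{1/8}}{\varepsilon},\frac{n^{6/7}D^{2/7}L^{1/7}}{\varepsilon^{8/7}}\right),\frac{n^{3/4}D^{1/2}L^{1/4}}{\varepsilon},\frac{(n\ell_1)^{2/3}(\ell_2L)^{1/3}}{\varepsilon^{4/3}},\frac{\sqrt{nDL}}{\varepsilon^2},\frac{L}{\varepsilon^2}\right)\right)$$

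*samples. For all $\ell_1,\ell_2,n,\delta$ and all $\varepsilon\le\varepsilon_0$, every tester needs this many samples, up to an absolute constant factor.*

This is smaller than $L$ times (1) by a factor of $\Omega(\sqrt{\min(L,nD)})$. Some special cases help to interpret it.

- For binary $X,Y$ and small constant $\varepsilon$, the complexity is $\Theta(n^{6/7}L^{1/7}+L)$. Repetition gives $O(n^{6/7}L)$.
- For $\ell_1=\ell_2=n\ge L$ and small constant $\varepsilon$, it is $\Theta(n^{7/4}L^{1/4})$. Repetition gives $O(n^{7/4}L)$.
- For $n=1$ we recover the independence theorem of [DGKPP21], and for constant $\delta$ we recover (1).

Our second result is the corresponding statement for Hellinger distance.

**Theorem 1.2.** *Both assertions of Theorem 1.1 hold for $\mathcal T_{H^2}(\ell_1,\ell_2,n,\varepsilon,\delta)$ when the last three entries of the maximum are replaced by*

$$\min\left(\frac{(n\ell_1)^{2/3}(\ell_2L)^{1/3}}{\varepsilon^{4/3}},\frac{(n\ell_1)^{3/4}(\ell_2L)^{1/4}}{\varepsilon}\right),\qquad\frac{\sqrt{nDL}}{\varepsilon},\qquad\frac L\varepsilon .$$

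For constant $\delta$, this is the rate of [SST25] without its polylogarithmic factors. Appendix A gives the consequence for conditional mutual information.

Our lower bound proofs are self-contained and include the case of constant $\delta$. For that case we claim no priority over [CDKS18, SST25, SMST26].

### 1.3 Our Techniques

#### 1.3.1 The Conditional Independence Tester

Two samples with the same value of $Z$ can be recombined into one sample from the product of the conditional marginals; see [BFF+01, SST25]. We toss a coin to decide whether to recombine each pair, and record the outcome as a sign. Given the locations of the resulting points, the signs are independent, and they are unbiased when $p\in\mathcal P$. As with permutation tests [KBW22], this makes completeness easy.

If a cell contains $N$ points whose signs sum to $S$, it contributes $(S^2-N)/(N+R)$ to our statistic. With $R=0$ this is the statistic of [CDVV14]. The regularizer $R$ is computed from empirical marginals. It plays the role of flattening [DK16] and of the weights in [CDKS18, KNBW24].

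We take two ideas from [DGKPP21]. The threshold depends on the observed collisions, and collisions in cells that are far from the product distribution are charged to the signal.

In [DGKPP21], flattening works only on average, and the algorithm restarts when it fails. Our regularizer instead satisfies an exponential moment bound. A row with expected count $a$ is badly underestimated with probability at most $e^{-a/8}$, and the resulting increase in noise is $O(a)$.

#### 1.3.2 Sample Complexity Lower Bound Constructions

The hard instances build on random sign perturbations [Pan08], hiding by heavy rows [DK16], and two constructions of [CDKS18]. One of these combines heavy rows with heavy columns. The other combines noise bins with three matching moments. We bound the Hellinger distance on one independent piece of the instance, and tensorization gives the dependence on $\delta$.

Two arguments keep the bounds free of logarithmic losses. The first reduces the analysis of a sign perturbation to that of planting a single collision. The second matches three moments for arbitrary alphabets using a correction of probability only $1/D$. This correction comes from a convexity argument about $2\times2$ tables.

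### 1.4 Organization

Section 2 collects notation and basic facts. Section 3 proves the upper bounds of both theorems, and Section 4 proves the lower bounds. Appendix A treats mutual information. Appendix B contains the proofs deferred from Section 2.

## 2 Preliminaries and Basic Facts

The letters $c,C$ denote positive absolute constants that may change from line to line. A *cell* is a triple $i=(x,y,z)$. A *row* consists of the cells with a given $(x,z)$, a *column* of those with a given $(y,z)$, and a *bin* of those with a given $z$.

### 2.1 Conditional Independence

Let $p_Z$ be the law of $Z$, and let $p_z$ be the law of $(X,Y)$ given $Z=z$. Let $q_z=p_{z,X}\otimes p_{z,Y}$ be the product of the marginals of $p_z$. The distribution $q(x,y,z)=p_Z(z)q_z(x,y)$ belongs to $\mathcal P$. For either distance, therefore,
$$d(p,\mathcal P)\le d(p,q)=\sum_zp_Z(z)\,d(p_z,q_z).\tag{2}$$

We use the standard inequalities
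$$H^2(P,Q)\le\frac12\sum\frac{(P-Q)^2}{P+Q}\le d_{\rm TV}(P,Q),\qquad(1-H^2)^2\le2(1-d_{\rm TV}).\tag{3}$$
In particular, $2H^2(P,Q)\le\sum(P-Q)^2/P$. The affinity $1-H^2$ is multiplicative over product distributions, and applying the same randomized map to two distributions cannot increase $H^2$.

### 2.2 Restating the Sample Complexity

Put $\tau=1$ if $d=d_{\rm TV}$, and $\tau=\varepsilon$ if $d=H^2$. For a sample size $m$, define
$$E_1=\frac{(m\varepsilon)^8}{n^6D^2\min(n,m)},\quad E_2=\frac{(m\varepsilon)^4}{n^3D^2},\quad E_3=\frac{(m\varepsilon)^4\ell_2}{n^2D^2\min(n\ell_1,m)},\quad E_4=\frac{m^2\varepsilon^4}{\tau^2nD},\quad E_5=\frac{m\varepsilon^2}{\tau}.$$

Let $m_j$ solve $E_j(m_j)=L$. For $\tau=\varepsilon$, the $m_j$ are the five entries of the maximum in Theorem 1.2. Write the third as $m_3=\min(m_3',m_3'')$.

For $\tau=1$, the $m_j$ are the entries in Theorem 1.1, except that the theorem lists $m_3'$ in place of $m_3$. This does not change the maximum, because in that case $m_3'=(m_3'')^{2/3}m_4^{1/3}$.

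Since $E_j(tm)\ge tE_j(m)$ for $t\ge1$, both theorems follow from two statements.

- **Upper bound.** If $\min_jE_j(m)\ge CL$, then $2m$ samples suffice.
- **Lower bound.** If $m$ samples suffice and $\varepsilon\le\varepsilon_0$, then $\min_jE_j(m)=\Omega(L)$.

### 2.3 Technical Facts on Concentration

We use the Chernoff, Hoeffding and Bernstein inequalities in their usual forms. In particular, a binomial or Poisson variable of mean $a$ is at most $a/2$ with probability at most $e^{-a/8}$. If its mean is at most $a$, it exceeds $2a$ with probability at most $e^{-a/3}$. We also use
$$\mathbb Ee^{Y}\le e^{2\mathbb EY}\qquad\text{for }0\le Y\le1.\tag{4}$$

**Fact 2.1 (Negative association [JP83]).** *If $(N_i)$ is multinomial and the functions $f_i\ge0$ are all nondecreasing or all nonincreasing, then $\mathbb E\prod_if_i(N_i)\le\prod_i\mathbb Ef_i(N_i)$.*

The next two claims are proved in Appendix B.

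**Claim 2.2.** *There is $c>0$ such that the following hold for all $t\in[0,1]$.*

1. *If $\sigma\sim{\rm Poisson}(\alpha)$ with $\alpha\ge1$, then $\mathbb E\exp(-t\lfloor\sigma/4\rfloor\mathbf 1_{\sigma\ge8})\le e^{-ct\alpha}$.*
2. *If $N\sim{\rm Bin}(k,\lambda/k)$ with $k\ge2$, and $R\ge1$, then*
$$\mathbb E\exp\left(-t\frac{N(N-1)}{N+R}\right)\le\exp\left(-ct\frac{\lambda^2}{\lambda+R}\right).$$

**Claim 2.3.** *Let the $g_i$ be independent, with $\mathbb Ee^{tg_i}\le e^{t^2/2}$ for all real $t$. Let $w_i\in[0,1]$, $V=\sum w_i^2$ and $u>0$. Then each of $\pm\sum_iw_i(g_i^2-\mathbb Eg_i^2)$ exceeds $8(\sqrt{Vu}+u)$ with probability at most $e^{-u}$.*

## 3 The General Conditional Independence Tester

### 3.1 From Signed Points to an Algorithm

Two samples $(x,y,z)$ and $(x',y',z)$ from the same bin produce a *signed point* as follows. Draw a uniform sign. If it is $+1$, place the point at $(x,y,z)$. If it is $-1$, place it at $(x,y',z)$.

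The location within the bin has law $r_z=(p_z+q_z)/2$. Given that the location is $i=(x,y,z)$, the sign has mean
$$\theta_i=\frac{p_z(x,y)-q_z(x,y)}{p_z(x,y)+q_z(x,y)},$$
where $0/0=0$.

> **Algorithm 1.** Set $u=\ln(10/\delta)\le4L$. Let $m$ be the least integer with $\min_jE_j(m)\ge\zeta u$, where $\zeta$ is a large absolute constant. Set $\gamma=nD/(m\tau)$.
>
> 1. Draw $K\sim{\rm Poisson}(m)$. If $K>2m$, accept. Otherwise draw $K$ samples, and let $\sigma_z$ be the number in bin $z$.
> 2. In each bin with $\sigma_z\ge4$, turn the first four samples into two signed points. If they lie in the same cell, let $W_z$ be the product of their signs. In all other cases let $W_z=0$. Put $W=\sum_zW_z$.
> 3. Call a bin *active* if $\sigma_z\ge8$. In each active bin put $k_z=\lfloor\sigma_z/4\rfloor$ and, starting again from its first sample, do the following.
>    - Let $a_{xz}$ count the occurrences of $X=x$ among the first $k_z$ samples.
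>    - Let $b_{yz}$ count the occurrences of $Y=y$ among the next $k_z$ samples.
>    - Turn the next $2k_z$ samples into $k_z$ signed points. Let $N_i$ be the number of points in cell $i$, and $S_i$ the sum of their signs.
> 4. For each cell $i=(x,y,z)$ of an active bin, put
> $$R_i=1+\frac{\ell_1a_{xz}+\ell_2b_{yz}+\gamma a_{xz}b_{yz}}{k_z},\qquad w_i=\frac{N_i}{N_i+R_i}\mathbf 1_{N_i\ge2}.$$
> Compute
> $$A=\sum_i\frac{S_i^2-N_i}{N_i+R_i},\qquad V=\sum_iw_i^2.$$
> 5. Reject if $W>2(\sqrt{\min(n,m)u}+u)$ or $A>8(\sqrt{Vu}+u)$. Otherwise accept.

Only cells with $N_i\ge2$ contribute to $A$ and $V$. After sorting the samples, the algorithm therefore needs $O(m)$ arithmetic operations.

### 3.2 The Different Sources of Randomness

We analyze the statistics as though Step 1 never stopped early, and pay for the event $K>2m$ at the end. Since $\varepsilon\le\tau$,
$$m\ge m\varepsilon\ge E_5\ge\zeta u,\tag{5}$$
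so this event has probability at most $e^{-u}$. The counts $\sigma_z$ are then independent Poisson variables with means $\alpha_z=mp_Z(z)$.

For the statistic $A$, we expose the randomness in four stages: the bin counts $\sigma$, the marginal counts $a,b$, the locations of the signed points, and their signs. Given $\sigma$, the vectors $(a_{xz})_x$, $(b_{yz})_y$ and $(N_{xyz})_{x,y}$ of the active bins are independent multinomials. We write $\lambda_i=k_zr_z(x,y)$ for the conditional mean of $N_i$. Sums involving these quantities range over active bins only.

To treat both distances together, put $\phi_i=1$ if $d=d_{\rm TV}$, and $\phi_i=|\theta_i|$ if $d=H^2$. Define
$$d_z=\sum_{x,y}r_z(x,y)\,|\theta_{xyz}|\,\phi_{xyz}.$$
By (3), $d(p_z,q_z)\le d_z\le d_{\rm TV}(p_z,q_z)$. If $d(p,q)\ge\varepsilon$, then by (2) at least one of the following holds:
$$\text{(Light)}\quad\sum_{z:\alpha_z<1}\alpha_zd_z\ge\frac{m\varepsilon}2,\qquad\qquad\text{(Heavy)}\quad\sum_{z:\alpha_z\ge1}\alpha_zd_z\ge\frac{m\varepsilon}2.$$
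The statistic $W$ detects the first case, and $A$ detects the second.

### 3.3 Analyzing $W$

**Lemma 3.1.** *If $p\in\mathcal P$, then $W$ exceeds its threshold with probability at most $e^{-u}$. If (Light) holds, it does so with probability at least $1-e^{-u}$.*

*Proof.* The $W_z$ are independent and lie in $[-1,1]$, and $\sum_z\mathbb EW_z^2\le\sum_z\min(1,\alpha_z)\le\min(n,m)$. By Bernstein's inequality, each of $\pm(W-\mathbb EW)$ reaches the threshold with probability at most $e^{-u}$. Moreover,
$$\mathbb EW_z=\tfrac14\Pr[\sigma_z\ge4]\,\|p_z-q_z\|_2^2.$$
This vanishes when $p\in\mathcal P$, which proves the first assertion.

By Cauchy–Schwarz, $\frac14\|p_z-q_z\|_2^2\ge d_z^2/D\ge d_z^4/D$. For $\alpha_z<1$ we have $\Pr[\sigma_z\ge4]\ge\alpha_z^4/(24e)$. Under (Light), Jensen's inequality gives
$$\mathbb EW\ge\frac cD\sum_{z:\alpha_z<1}(\alpha_zd_z)^4\ge\frac{c(m\varepsilon)^4}{n^3D}=c\sqrt{E_1\min(n,m)}\ge c\sqrt{\zeta u\min(n,m)}.$$
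Condition (Light) also forces $n\ge m\varepsilon/2$, so $\min(n,m)\ge u$ by (5). For large $\zeta$, the mean is thus more than twice the threshold. ∎

### 3.4 Analyzing $A$

Define the *signal*
$$M=\sum_iw_i(N_i-1)\theta_i^2=\sum_i\theta_i^2\,\frac{N_i(N_i-1)}{N_i+R_i}.$$
We refer to $V$ as the *noise*. Neither depends on the last stage of randomness.

**Lemma 3.2.** *Condition on everything except the signs. If $p\in\mathcal P$, then $A$ exceeds its threshold with probability at most $e^{-u}$. For every $p$, with probability at least $1-2e^{-u}$,*
$$A\ge M/2-8\sqrt{Vu}-16u.$$

*Proof.* For each cell with $N_i\ge2$, put $g_i=(S_i-N_i\theta_i)/\sqrt{N_i}$. These variables are independent and have $\mathbb Eg_i^2=1-\theta_i^2$. Hoeffding's lemma gives $\mathbb Ee^{tg_i}\le e^{t^2/2}$. Expanding the squares,
$$A=\sum_{i:N_i\ge2}w_i\left(\frac{S_i^2}{N_i}-1\right)=M+2\sum_iw_i\sqrt{N_i}\,\theta_ig_i+\sum_iw_i(g_i^2-\mathbb Eg_i^2).$$
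Claim 2.3 controls the last sum. If $p\in\mathcal P$, the other two terms vanish.

In general, the middle term is subgaussian with variance proxy $4\sum_iw_i^2N_i\theta_i^2\le8M$. With probability at least $1-e^{-u}$, it is at least $-4\sqrt{Mu}\ge-M/2-8u$. ∎

#### 3.4.1 The Signal

Put $M_0=(m\varepsilon)^2/\max(m\tau,nD)$.

**Proposition 3.3.** *Assume (Heavy). Outside an event of probability $3e^{-u}$, if $K\le2m$ then $M\ge cM_0-u$.*

*Proof.* Let $\Delta=\sum_{z\text{ active}}k_zd_z=\sum_i\lambda_i|\theta_i|\phi_i$. By Claim 2.2(1) and the independence of the bins, $\mathbb Ee^{-\Delta}\le e^{-cm\varepsilon}$. Markov's inequality and (5) show that, except with probability $e^{-u}$,
$$\Delta\ge cm\varepsilon\ge u.\tag{6}$$

Next condition on $\sigma,a,b$. The function $N\mapsto N(N-1)/(N+R)$ is nondecreasing on the nonnegative integers. Fact 2.1 and Claim 2.2(2) therefore give
$$\mathbb E[e^{-M}\mid\sigma,a,b]\le e^{-c\overline M},\qquad\text{where }\ \overline M=\sum_i\frac{\theta_i^2\lambda_i^2}{\lambda_i+R_i}.$$
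Hence $M\ge c\overline M-u$, except with probability $e^{-u}$.

It remains to bound $\overline M$ from below. In each active bin, the terms $1+(\ell_1a_{xz}+\ell_2b_{yz})/k_z$ sum to exactly $3D$. By Cauchy–Schwarz,
$$\overline M\ge\frac{\Delta^2}{\sum_i\phi_i^2(\lambda_i+R_i)}\ge\frac{\Delta^2}{\sum_i\phi_i^2\lambda_i+3nD+\gamma J},\qquad\text{where }\ J=\sum_{x,y,z}\phi_{xyz}^2\frac{a_{xz}b_{yz}}{k_z}.\tag{7}$$

*Total variation.* Here $\sum_i\phi_i^2\lambda_i=J=\sum_zk_z\le m$ whenever $K\le2m$. The denominator in (7) is then at most $m+4nD$, and (6) gives $\overline M\ge cM_0$.

*Hellinger.* Here $\sum_i\phi_i^2\lambda_i=\Delta$. We bound $J$ by Hoeffding's averaging argument [Hoe63]. Condition on $\sigma$, fix an active bin, and let $X_1,\dots,X_k$ and $Y_1,\dots,Y_k$ be the values counted by $a$ and $b$. The bin contributes
$$\frac1k\sum_{h=1}^k\ \sum_{s=1}^k\theta^2_{X_s,Y_{s+h},z}$$
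to $J$, with indices taken modulo $k$.

For each $h$, the pairs $(X_s,Y_{s+h})$ are independent with law $q_z\le2r_z$. Each inner sum therefore has $k$ independent terms in $[0,1]$, each of mean at most $2d_z$. Convexity of the exponential and (4) give $\mathbb E[e^J\mid\sigma]\le e^{4\Delta}$.

Except with probability $e^{-u}$, then, $J\le4\Delta+u$, which is at most $5\Delta$ by (6). Now (7), (6) and $\gamma=nD/(m\varepsilon)$ yield
$$\frac1{\overline M}\le\frac{1+5\gamma}{\Delta}+\frac{3nD}{\Delta^2}\le C\,\frac{m\varepsilon+nD}{(m\varepsilon)^2}\le\frac{C}{M_0}.\qquad∎$$

#### 3.4.2 The Noise

**Proposition 3.4.** *Outside an event of probability $3e^{-u}$, if $K\le2m$ then*
$$V\le4M+C\left(n+\frac{\min(n\ell_1,m)}{\ell_2}+\frac{(m\tau)^2}{nD}+u\right).$$

The proof rests on the following lemma, which says that the regularizer works with high probability. Define
$$F=\sum_{i=(x,y,z)}\min\left(1,\frac{(k_zq_z(x,y))^2}{R_i^2}\right),\qquad G=\sum_{z\text{ active}}\left(\frac{16D}{\gamma^2}+4+\frac{2\min(k_z,\ell_1)}{\ell_2}\right).$$

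**Lemma 3.5.** *Given $\sigma$, we have $F\le CG+32u$ with probability at least $1-2e^{-u}$.*

*Proof.* Fix an active bin and drop $z$ from the notation. Put $\bar a_x=kp_X(x)$ and $\bar b_y=kp_Y(y)$, so that $kq(x,y)=\bar a_x\bar b_y/k$.

Call row $x$ *missed* if $a_x\le\bar a_x/2$. Set $\rho_x=1+\bar a_x$ if the row is missed, and $\rho_x=1$ otherwise. Define missed columns and $\rho'_y$ in the same way. Then
$$\frac{\bar a_x}{\max(1,a_x)}\le2\rho_x,\qquad\frac{\bar b_y}{\max(1,b_y)}\le2\rho'_y.$$

We claim that
$$\frac{(kq(x,y))^2}{R_{xy}^2}\le g_{xy}\max(\rho_x,\rho'_y)^4,\tag{8}$$
where the coefficients
$$g_{xy}=\frac{16}{\gamma^2}+\frac{2\min(1,\bar a_x)\,p_Y(y)}{\min(k,\ell_2)}+\frac{2\min(1,\bar b_y)\,p_X(x)}{\min(k,\ell_1)}$$
do not depend on $a,b$. There are three cases.

- If $a_x,b_y\ge1$, then $R_{xy}\ge\gamma a_xb_y/k$. The left side of (8) is at most $16(\rho_x\rho_y')^2/\gamma^2$.
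- If $a_x=0$, then row $x$ is missed, so $\bar a_x^2\le\min(1,\bar a_x)\rho_x^2$. Also $R_{xy}^2\ge R_{xy}\ge(1+b_y)\min(k,\ell_2)/k$. The left side of (8) is at most
$$\frac{\bar a_x^2\,p_Y(y)}{\min(k,\ell_2)}\cdot\frac{\bar b_y}{1+b_y}\le\frac{2\min(1,\bar a_x)\,p_Y(y)}{\min(k,\ell_2)}\,\rho_x^2\rho'_y.$$
- The case $b_y=0$ is symmetric.

This proves (8). Since $\ell_1\ge\ell_2$,
$$\sum_{x,y}g_{xy}\le\frac{16D}{\gamma^2}+\frac{2\min(k,\ell_1)}{\min(k,\ell_2)}+\frac{2\min(k,\ell_2)}{\min(k,\ell_1)}\le\frac{16D}{\gamma^2}+4+\frac{2\min(k,\ell_1)}{\ell_2}.$$
So the coefficients of all active bins sum to at most $G$.

A cell whose row and column are not missed contributes at most $g_{xy}$ to $F$. Charge every other cell to a missed row or column that attains the maximum in (8).

Since $\min(1,t^2)\le t$ and $R_{xy}\ge1$, a cell also contributes at most $kq(x,y)$. Writing $g_x=\sum_yg_{xy}$, the total charge to row $x$ is therefore at most
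$$T_x=\min\left(\bar a_x,\ g_x(1+\bar a_x)^4\right)\mathbf 1_{x\text{ missed}}.$$
The row is missed with probability at most $e^{-\bar a_x/8}$. Using $e^t\le1+te^t$ and both entries of the minimum,
$$\mathbb Ee^{T_x/16}\le1+e^{-\bar a_x/8}\cdot\frac{g_x(1+\bar a_x)^4}{16}\cdot e^{\bar a_x/16}\le e^{Cg_x}.$$

Each $T_x$ is a nonincreasing function of $a_x$. Let $T$ be the sum of the $T_x$ over the rows of all active bins. Fact 2.1 and the independence of the bins give $\mathbb Ee^{T/16}\le e^{CG}$. Thus $T\le CG+16u$, except with probability $e^{-u}$. The same argument applies to the columns, and the uncharged cells contribute at most $G$. ∎

*Proof of Proposition 3.4.* A cell with $|\theta_i|\ge1/2$ satisfies $w_i^2\le4w_i(N_i-1)\theta_i^2$. Such cells contribute at most $4M$ to $V$.

Let $V'$ be the contribution of the remaining cells. On these cells $q_z=(1-\theta_i)r_z\ge r_z/2$. Since $N^2\le2N(N-1)$ for $N\ge2$,
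$$\mathbb E[w_i^2\mid\sigma,a,b]\le\min\left(1,\frac{2\lambda_i^2}{R_i^2}\right)\le8\min\left(1,\frac{(k_zq_z(x,y))^2}{R_i^2}\right).$$
Each $w_i^2$ is a nondecreasing function of $N_i$ with values in $[0,1]$. By Fact 2.1 and (4), $\mathbb E[e^{V'}\mid\sigma,a,b]\le e^{16F}$. Hence $V'\le16F+u$, except with probability $e^{-u}$.

Now apply Lemma 3.5. When $K\le2m$ we have $\sum_z\min(k_z,\ell_1)\le\min(m,n\ell_1)$. Finally, $nD/\gamma^2=(m\tau)^2/(nD)$. ∎

### 3.5 Completing the Proof

If $p\in\mathcal P$, Lemmas 3.1 and 3.2 bound the probability of rejection by $2e^{-u}\le\delta$.

Now suppose that $d(p,q)\ge\varepsilon$, which by (2) covers the soundness case. Under (Light), Lemma 3.1 shows that the algorithm rejects with probability at least $1-2e^{-u}$.

Under (Heavy), with probability at least $1-9e^{-u}\ge1-\delta$, we have $K\le2m$ together with the conclusions of Lemma 3.2 and Propositions 3.3 and 3.4. On this event we claim that
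$$M_0\ge\zeta u\qquad\text{and}\qquad V\le4M+C\left(\frac{M_0^2}{\zeta u}+u\right).\tag{9}$$

- If $m\tau\ge nD$, then $M_0=E_5$, and trivially $V\le nD=M_0^2/E_4$.
- If $m\tau<nD$, then $M_0=(m\varepsilon)^2/(nD)\ge E_4$. The first three terms in the parentheses of Proposition 3.4 equal $M_0^2/E_2$, $M_0^2/E_3$ and $M_0^2/E_4$.

Since every $E_j$ is at least $\zeta u$, this proves (9).

For large $\zeta$, Proposition 3.3 now gives $M\ge cM_0$. By (9), $u=O(M/\zeta)$ and $Vu=O(M^2/\zeta)$. Lemma 3.2 gives $A\ge M/2-O(M/\sqrt\zeta)$, while the threshold for $A$ is $O(M/\sqrt\zeta)$. The algorithm therefore rejects. This proves the upper bounds in Theorems 1.1 and 1.2. ∎

## 4 Sample Complexity Lower Bounds

Fix a tester that uses at most $m$ samples. We show that $E_j=\Omega(L)$ for every $j$. After a constant number of repetitions, we may assume that $\delta\le1/100$, so that $10\delta\le e^{-L/2}$.

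We choose absolute constants in this order: $B$ large, $C_0$ large, and $\varepsilon_0\le1/(4B)$ small. The constants denoted $c$ do not depend on these choices. In this section,
$$k=\frac mn,\qquad\mu=\frac{Bm\varepsilon}{nD},$$
and the $\sigma_i$ are independent uniform signs, one for each cell.

### 4.1 Pseudo-Distributions and the Bound on $E_5$

A *pseudo-distribution* is a nonnegative function $\Lambda$ on the cells. Its normalization is $\bar\Lambda=\Lambda/\|\Lambda\|_1$.

Pair up the rows of each bin, and likewise the columns, leaving out at most one of each. This gives at least $D/9$ disjoint $2\times2$ *blocks* in each bin. We write $\Lambda|_b$ for the restriction of $\Lambda$ to block $b$.

**Lemma 4.1.** *For any family of blocks of positive mass, put $t=\sum_b|\det\Lambda|_b|/\|\Lambda|_b\|_1$ and $w=\sum_b\|\Lambda|_b\|_1$. Then*
$$d_{\rm TV}(\bar\Lambda,\mathcal P)\ge\frac t{2\|\Lambda\|_1},\qquad H^2(\bar\Lambda,\mathcal P)\ge\frac{t^2}{12w\|\Lambda\|_1}.$$

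*Proof.* Let $p'\in\mathcal P$ and $\Lambda'=\|\Lambda\|_1p'$. Every block of $\Lambda'$ is singular. The entrywise $\ell_1$ norm dominates the operator norm. Hence the $\ell_1$ distance from a $2\times2$ matrix $T$ to a singular matrix is at least the least singular value of $T$, which is at least $|\det T|/\|T\|_1$.

On the union of the blocks, the $\ell_1$ distance $t'$ between $\Lambda$ and $\Lambda'$ is therefore at least $t$. This gives the first bound.

On the same set, $\sum(\sqrt\Lambda+\sqrt{\Lambda'})^2\le2(2w+t')$. By Cauchy–Schwarz,
$$t'^2\le4\|\Lambda\|_1\,H^2(\bar\Lambda,p')\,(2w+t').$$
The second bound follows because $t'^2/(2w+t')$ increases with $t'$, and $t\le w$. ∎

**Lemma 4.2.** *$E_5=\Omega(L)$.*

*Proof.* We use two distributions $p_0\in\mathcal P$ and $p_1$, both supported on one block.

For total variation, let $p_0$ be uniform on the block. Let $p_1$ have diagonal entries $1/4+2\varepsilon$ and off-diagonal entries $1/4-2\varepsilon$. Then $p_1$ is $\varepsilon$-far from $\mathcal P$ by Lemma 4.1, and $H^2(p_0,p_1)\le32\varepsilon^2$.

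For Hellinger distance, let $p_0={\rm diag}(1,0)$ and $p_1={\rm diag}(1-2\varepsilon,2\varepsilon)$. If $p'\in\mathcal P$ has conditional marginals $a,b$ in this bin, its affinity with $p_1$ is at most
$$\sqrt{1-2\varepsilon}\,(\sqrt{a_1b_1}+\sqrt{a_2b_2})\le1-\varepsilon.$$
So $p_1$ is $\varepsilon$-far from $\mathcal P$, while $H^2(p_0,p_1)\le2\varepsilon$.

In both cases (3) gives $(1-H^2(p_0,p_1))^{2m}\le4\delta\le e^{-L/2}$. Hence $mH^2(p_0,p_1)\ge L/8$. ∎

By taking $\varepsilon_0$ small, we may now assume that $m\ge C_0L$.

The remaining constructions have a common form. The domain is divided into $U$ *units*, which are its cells, its rows or its bins. We define random pseudo-distributions $\Lambda_0$ (the yes-instance) and $\Lambda_1$ (the no-instance), each i.i.d. across units. Given $\Lambda_b$, each cell $i$ receives an independent ${\rm Poisson}(\Lambda_b(i))$ count. Let $h$ be the squared Hellinger distance between the two unconditional laws of the counts in one unit.

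We then *pad* both instances. If the units are bins, we overwrite the first bin. Otherwise we overwrite the first row of the first bin. In either case the new entries are equal and have total mass $2m$.

A block or pair of rows is *intact* if padding does not touch it. We will always have $n\ge2$ when padding a bin, and $n\ell_1\ge6$ when padding a row. Thus at least $n\ell_1/6$ row pairs and $nD/18$ blocks are intact.

**Lemma 4.3.** *Suppose that $U\ge L$. Suppose also that, after padding, $\bar\Lambda_0$ always lies in $\mathcal P$, and $\bar\Lambda_1$ is $\varepsilon$-far from $\mathcal P$ with probability at least $1-\delta$. Then $Uh\ge L/8$.*

*Proof.* The counts total at least $m$, except with probability $e^{-m/4}\le\delta$. Given $\Lambda_b$ and this total, the points listed in random order are i.i.d. from $\bar\Lambda_b$. Running the tester on the first $m$ points identifies $b$, and the two error probabilities sum to at most $5\delta$.

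The two laws of all the counts have affinity at least $(1-h)^U$. By (3), $(1-h)^{2U}\le10\delta\le e^{-L/2}$. If $h\le1/2$, the conclusion follows from $1-h\ge e^{-2h}$. Otherwise it follows from $U\ge L$. ∎

Call a block *good* if its signs $\sigma_i$ are $+1$ on the diagonal and $-1$ off it. This has probability $1/16$. If $T$ is a rank-one matrix with entries at least $\mu$ on a good block, then
$$\det(T+\mu\sigma)=\mu\|T\|_1=\mu\|T+\mu\sigma\|_1.\tag{10}$$
Such a block contributes exactly $\mu$ to $t$ in Lemma 4.1.

### 4.2 First Lower Bound Regime: Independent Cells

We prove that $E_4=\Omega(L)$. Since $E_4=E_5^2/(nD)$, we may assume that $nD\ge C_0L$.

**The instances.** Let $\lambda=\max(\mu,m\tau/(nD))$, which is at most $m/(nD)$. The units are cells, with $\Lambda_0(i)=\lambda$ and $\Lambda_1(i)=\lambda+\mu\sigma_i$.

After padding, every row of $\Lambda_0$ is constant, so $\bar\Lambda_0\in\mathcal P$. Also $\|\Lambda_1\|_1\le4m$.

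Except with probability $e^{-cnD}\le\delta$, there are at least $cnD$ good intact blocks. By (10), they give $t\ge cBm\varepsilon$. In the Hellinger case $\lambda=\mu$, so in addition $w\le2Bm\varepsilon$. For either distance, Lemma 4.1 gives $d(\bar\Lambda_1,\mathcal P)\ge cB\varepsilon\ge\varepsilon$.

**Indistinguishability.** The $\chi^2$ divergence of the even mixture of ${\rm Poisson}(\lambda\pm\mu)$ from ${\rm Poisson}(\lambda)$ is $\cosh(\mu^2/\lambda)-1$. As $h\le1$, this implies $h\le\mu^4/\lambda^2$. Lemma 4.3 now gives
$$L/8\le nD\mu^4/\lambda^2\le B^4E_4.$$

The remaining quantities $E_1,E_2,E_3$ do not involve $\tau$. Since $H^2\le d_{\rm TV}$, a total variation tester is also a Hellinger tester. **From now on we therefore take $d=H^2$**, so that $E_4=(m\varepsilon)^2/(nD)$ and $E_5=m\varepsilon$.

### 4.3 Planting a Collision

Let $I$ be a finite set, and let $\lambda$ be a bounded random vector in $[\mu,\infty)^I$, independent of the signs. Let $P_0$ and $P_1$ be the laws of the Poisson count vector $N$ with intensities $\lambda$ and $\lambda+\mu\sigma$, respectively.

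For $j=1,2$, let $Q_j$ be the law of $N+je_i$. Here $N\sim P_0$, the index $i\in I$ is uniform and independent of $N$, and $e_i$ is the $i$th unit vector. Put
$$\Gamma_j=\sum_N\frac{Q_j(N)^2}{P_0(N)}\ge1.$$

**Lemma 4.4.** *$H^2(P_0,P_1)=O\big(\mu^4|I|^2(\Gamma_1+\Gamma_2)\big)$.*

*Proof.* Put $s=\mu^2|I|$. We may assume that $s\le1$.

Identify each law with its generating function in variables $(t_i)_{i\in I}$. Averaging over the signs gives
$$P_1=P_0\prod_i\cosh(\mu(t_i-1)),\qquad Q_j=P_0\cdot\frac1{|I|}\sum_it_i^j.$$
Expanding the product in powers of $\mu$, we obtain $P_1-P_0=f+g$, where $f=\frac s2(Q_2-2Q_1+P_0)$ and $g$ collects the terms of order at least four. The $\ell_1$ norm of the coefficients is submultiplicative, and $t_i-1$ has norm $2$. Hence
$$\|g\|_1\le\cosh(2\mu)^{|I|}-1-2s\le e^{2s}-1-2s\le5s^2.$$

At each count vector, by considering which of $|f|$ and $|g|$ is larger,
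$$(\sqrt{P_1}-\sqrt{P_0})^2\le\min\left(\frac{(f+g)^2}{P_0},\,|f+g|\right)\le\frac{4f^2}{P_0}+2|g|.$$
Summing gives $2H^2\le3s^2(\Gamma_2+4\Gamma_1+1)+10s^2$. ∎

We need two formulas to estimate $\Gamma_j$. Write $(a)_1=a$, $(a)_2=a(a-1)$ and $K_j(N)=\sum_i(N_i)_j$. Write $\mathbb E[\,\cdot\mid N]$ for the posterior mean under $P_0$. The form of the Poisson probabilities gives
$$\frac{Q_j(N)}{P_0(N)}=\frac1{|I|}\sum_{i:N_i\ge j}\frac{(N_i)_j}{\mathbb E[\lambda_i^j\mid N-je_i]}.\tag{11}$$
Given $\lambda$, the variable $(N_i)_2$ has mean $\lambda_i^2$ and variance $4\lambda_i^3+2\lambda_i^2$. With $\Sigma_j=\sum_i\lambda_i^j$, it follows that for $j=1,2$,
$$\mathbb E[K_j^2\mid\lambda]\le4(\Sigma_j+\Sigma_j^2).\tag{12}$$

### 4.4 Second Lower Bound Regime: Heavy Rows

We prove that $E_3=\Omega(L)$. We have
$$E_3\ge\frac{E_4^2\,\ell_2}{n\ell_1}=E_4\left(\frac{k\varepsilon}{\ell_1}\right)^2,$$
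so we may assume that $n\ell_1\ge C_0L$ and $4Bk\varepsilon\le\ell_1$. Put $\rho=\frac12\min(1,k/\ell_1)$. Then $2\mu\ell_2\le\rho$.

**The instances.** For each row, draw an independent $\xi_{xz}\sim{\rm Bernoulli}(\rho)$ and set $\alpha_{xz}=2\mu\ell_2+\xi_{xz}$. Let $\beta_z$ be a distribution on $[\ell_2]$ whose entries are all at least $1/(2\ell_2)$. Define
$$\Lambda_0(x,y,z)=\alpha_{xz}\beta_z(y),\qquad\Lambda_1=\Lambda_0+\mu\sigma.\tag{13}$$
Both are nonnegative. In this subsection $\beta_z$ is uniform and the units are rows, so $\bar\Lambda_0\in\mathcal P$ after padding. The next claim holds for any such $\beta_z$ and either kind of padding.

**Claim 4.5.** *After padding, $H^2(\bar\Lambda_1,\mathcal P)\ge\varepsilon$ with probability at least $1-\delta$.*

*Proof.* The sum of all the $\xi_{xz}$ has mean at most $m/2$. Except with probability $e^{-m/6}$, we therefore have $\|\Lambda_1\|_1\le2m+3Bm\varepsilon+m\le4m$.

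Consider the good intact blocks with $\xi=0$ on both rows. Their total mass is $w\le3\mu nD=3Bm\varepsilon$. The fractions of such blocks in the different intact row pairs are independent, lie in $[0,1]$, and have mean at least $1/64$. By Hoeffding's inequality and (10), $t\ge cBm\varepsilon$ except with probability $e^{-cn\ell_1}$.

Lemma 4.1 gives distance at least $cB\varepsilon\ge\varepsilon$. The two failure probabilities sum to at most $\delta$ when $C_0$ is large. ∎

**Indistinguishability.** The likelihood of a row with $a$ points depends on $\alpha$ only through $\alpha^ae^{-\alpha}$. The likelihood ratio of $\xi=1$ to $\xi=0$ is therefore at least $1/e$. For every $N$ and for $j=1,2$, this gives
$$\mathbb E[\alpha^j\mid N]\ge\Pr[\xi=1\mid N]\ge\rho/e.\tag{14}$$

Apply Section 4.3 to one row, with $\lambda_y=\alpha/\ell_2$. By (11) and (14),
$$Q_j/P_0\le e\,\ell_2^{j-1}K_j/\rho.$$
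Here $\Sigma_j=\alpha^j/\ell_2^{j-1}$, with $\alpha\le3/2$ and $\mathbb E\alpha\le2\rho$. So (12) gives $\mathbb EK_j^2=O(\rho/\ell_2^{j-1})$, and hence $\Gamma_j=O(\ell_2^{j-1}/\rho)$. By Lemmas 4.3 and 4.4,
$$L/8\le n\ell_1\cdot O(\mu^4\ell_2^3/\rho)=O(B^4E_3).$$

### 4.5 Third Lower Bound Regime: Heavy Rows and Columns

We prove that $E_2=\Omega(L)$ whenever $k\ge1$ or $n<C_0L$. The remaining case is handled at the end of Section 4.6.

If $n<C_0L$, we use $E_2=E_4^2/n$. If $k>\ell_2$, then $E_2\ge E_3$. We may thus assume that $n\ge C_0L$ and $1\le k\le\ell_2$. The assumptions of Section 4.4 then hold, with $\rho=k/(2\ell_1)$.

**The instances.** Use (13) with bins as units. Independently in each bin, take
$$\beta(y)=\frac12\left(\frac1{\ell_2}+G_y\right),\qquad G\sim{\rm Dirichlet}\left(\frac k{\ell_2},\dots,\frac k{\ell_2}\right).$$
After padding, $\bar\Lambda_0\in\mathcal P$, and Claim 4.5 applies to $\Lambda_1$.

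**Lemma 4.6.** *For one bin of this construction, $\Gamma_1+\Gamma_2=O(1)$.*

*Proof.* Since $\beta$ sums to one, the likelihood of $N$ is proportional to
$$\prod_xe^{-\alpha_x}\alpha_x^{N_{x\cdot}}\ \prod_y\beta(y)^{N_{\cdot y}},$$
where $N_{x\cdot}$ and $N_{\cdot y}$ are the row and column totals. So $\beta$ and the $\alpha_x$ remain independent under the posterior, and (14) still holds.

Expanding the second product shows that the posterior of $G$ is a mixture of Dirichlet laws. In each of them, every parameter is at least $k/\ell_2$, and the parameters sum to at most $k+K_1$. A Dirichlet coordinate with parameter $a$ and parameter sum $s$ has second moment $a(a+1)/(s(s+1))$. Hence
$$\mathbb E[\beta(y)\mid N]\ge\frac1{2\ell_2},\qquad\mathbb E[\beta(y)^2\mid N]\ge\frac{k}{4\ell_2(k+K_1+1)^2}.$$
Substituting in (11),
$$\frac{Q_1}{P_0}\le\frac{4eK_1}k,\qquad\frac{Q_2}{P_0}\le8e\left(1+\frac{K_1}k\right)^2K_2.\tag{15}$$

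We next bound moments under $P_0$. We have $\|\alpha\|_1\le k/2+\sum_x\xi_x$, and the last sum is binomial with mean $k/2$. As $k\ge1$, this gives $\mathbb E\|\alpha\|_1^4=O(k^4)$, and so $\mathbb EK_1^4=O(k^4)$. Since $\alpha_x\le3/2$, it also gives $\mathbb E\|\alpha\|_2^4=O(k^2)$.

Put $a=k/\ell_2\le1$. By Cauchy–Schwarz and convexity,
$$\mathbb E\|\beta\|_2^4\le\mathbb E\sum_y\beta(y)^3\le\frac12\left(\frac1{\ell_2^2}+\frac{\ell_2\,a(a+1)(a+2)}{k(k+1)(k+2)}\right)\le\frac4{k^2}.$$
Since $\Sigma_2=\|\alpha\|_2^2\|\beta\|_2^2$, we obtain $\mathbb E\Sigma_2^2=O(1)$. By (12), $\mathbb EK_2^2=O(1)$.

Finally, $\Gamma_j=\mathbb E_{Q_j}[Q_j/P_0]$. By (15), $\Gamma_1\le4e(\mathbb EK_1+1)/k=O(1)$. Adding two points to cell $i$ increases $K_1$ by $2$, and increases $K_2$ by $4N_i+2\le4K_2+6$. Therefore
$$\Gamma_2\le8e\,\mathbb E_{P_0}\big[(3+K_1/k)^2(5K_2+6)\big],$$
which is $O(1)$ by Cauchy–Schwarz. ∎

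Lemmas 4.3, 4.4 and 4.6 now give $L/8\le O(n\mu^4D^2)=O(B^4E_2)$.

### 4.6 Fourth Lower Bound Regime: Light Bins

We prove that $E_1=\Omega(L)$. Put $\eta=Bk\varepsilon$, and note that
$$E_1=E_2\cdot\frac{(k\varepsilon)^4}{\min(1,k)}.\tag{16}$$
If $n<C_0L$, then $k\varepsilon=E_5/n=\Omega(1)$. If $\eta>1/2$, then $k\ge1$ and again $k\varepsilon=\Omega(1)$. In both cases Section 4.5 and (16) suffice. We may thus assume that $n\ge C_0L$ and $\eta\le1/2$.

#### 4.6.1 Matching Three Moments

A *table* is a distribution $T$ on $\{0,1\}^2$. For a probability measure $\nu$ on tables, put $\nu^{(3)}=\mathbb E_{T\sim\nu}T^{\otimes3}$. Call a signed measure on $(\{0,1\}^2)^3$ *symmetric* if it is invariant under permuting the three factors.

Let $\nu_0$ be the law of ${\rm Bernoulli}(a)\otimes{\rm Bernoulli}(b)$, where $a,b$ are independent and uniform on $[0,1]$.

**Lemma 4.7.** *There is an absolute constant $r\in(0,1]$ with the following property. For every symmetric signed measure $v$ of total mass zero with $\|v\|_1\le r$, some probability measure $\nu_1$ on tables satisfies $\nu_1^{(3)}=\nu_0^{(3)}-v$.*

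*Proof.* The measures $\nu^{(3)}$ form a convex subset of the affine space of symmetric signed measures of total mass one. We must show that $\nu_0^{(3)}$ is an interior point.

Suppose it is not. A supporting hyperplane then gives a nonzero linear functional $\varphi$ on symmetric signed measures that is nonnegative on every $\nu^{(3)}$ and zero on $\nu_0^{(3)}$. Tensor cubes span the symmetric tensors, so $f(T)=\varphi(T^{\otimes3})$ is a nonzero cubic form on $2\times2$ matrices. It is nonnegative on matrices with nonnegative entries, and $\mathbb E_{\nu_0}f=0$.

By continuity and homogeneity, $f$ vanishes at every rank-one matrix with positive entries. Each such matrix is a local minimum of $f$, so the gradient vanishes there too. On the line through two of these matrices, $f$ has degree at most three and two double roots. It is therefore zero on the whole line.

Hence $f$ vanishes on all sums of two positive rank-one matrices. These sums include all products of two $2\times2$ matrices with positive entries. Fixing an invertible first factor shows that they contain an open set. So $f=0$, a contradiction. ∎

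We use the following description of samples from a Dirichlet distribution.

**Fact 4.8 (Pólya urn [BM73]).** *Let $G\sim{\rm Dirichlet}(s/\ell,\dots,s/\ell)$ on $\ell$ points. The unconditional law of $j$ i.i.d. samples from $G$ is obtained as follows. Draw a partition $\pi$ of $[j]$ with probability*
$$\frac{s^{|\pi|}\prod_{S\in\pi}(|S|-1)!}{s(s+1)\cdots(s+j-1)},$$
*and give each part an independent uniform label in $[\ell]$.*

Call this law on partitions $\Pi_j(s)$. It is consistent under deleting samples. Under $\Pi_j(1)$, every partition has probability at least $1/j!$. Under $\Pi_j(D)$, the probability that some part is not a singleton is
$$1-\prod_{a=0}^{j-1}\frac D{D+a}\le\frac1D\binom j2.$$

A *pattern* is a pair $(\pi,\pi')$ of partitions of $[j]$. To *label* it, give the parts of $\pi$ independent uniform labels in $[\ell_1]$, and the parts of $\pi'$ independent uniform labels in $[\ell_2]$. This produces $j$ points of $[\ell_1]\times[\ell_2]$.

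We use four kinds of random distribution on $[\ell_1]\times[\ell_2]$. For each kind, $j$ samples have the law of a labeled random pattern.

- **Uniform.** Take the uniform distribution. Both partitions consist of singletons.
- **Noise.** Take a product of two independent Dirichlet distributions as in Fact 4.8, with $s=1$. Every pattern has probability at least $1/j!^2$.
- **Far.** Take a ${\rm Dirichlet}(1,\dots,1)$ distribution on all $D$ cells. Here $\pi=\pi'\sim\Pi_j(D)$.
- **Template $\nu$.** Draw $T\sim\nu$ and an independent uniform pair $(x^*,y^*)$. To generate a sample, draw a *type* $(a,b)\sim T$. Its first coordinate is $x^*$ if $a=1$, and a fresh uniform value otherwise. Its second coordinate is determined in the same way by $b$ and $y^*$. The samples with $a=1$ form one part of $\pi$ and the others are singletons; $\pi'$ is defined likewise from $b$.

Template $\nu_0$ always yields a product distribution.

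A partition of $[3]$ has at most one part that is not a singleton. Draw $\pi\sim\Pi_3(D)$, give type $(1,1)$ to the members of that part, and give type $(0,0)$ to all other samples. Let $\kappa$ be the resulting law on triples of types. Let $\kappa_0$ be the point mass on three types $(0,0)$.

The template rule turns $\kappa$ into the Far pattern law and $\kappa_0$ into the Uniform pattern law. Both measures are symmetric, and $\|\kappa-\kappa_0\|_1\le6/D$. By Lemma 4.7, we can choose $\nu_1$ with
$$\nu_1^{(3)}=\nu_0^{(3)}-\frac{rD}6(\kappa-\kappa_0).\tag{17}$$

#### 4.6.2 The Instances

The units are bins. Put $\rho=\frac14\min(1,k)$. In both instances, with probability $\rho$ a bin is a Noise distribution scaled by an independent exponential variable of mean one. Otherwise the bin is *light*. A light bin has mass $\eta$, and its conditional distribution is chosen as follows.

**The yes-instance.** Use Template $\nu_0$ with probability $1/D$, and Uniform otherwise.

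**The no-instance.** Use Template $\nu_1$ with probability $1/D$, Far with probability $r/6$, and Uniform otherwise.

After padding, $\bar\Lambda_0$ always lies in $\mathcal P$. We check that $\bar\Lambda_1$ is far from $\mathcal P$.

The total mass $Y$ of the noise bins satisfies $\mathbb Ee^{Y/2}\le(1+\rho)^n\le e^{m/4}$. Except with probability $e^{-m/4}$, we therefore have $\|\Lambda_1\|_1\le2m+n\eta+m\le4m$.

Apply Lemma 4.1 to all intact blocks in Far bins, so that $w\le n\eta=Bm\varepsilon$. A block of a Far distribution has expected mass $4/D$. Its normalization is independent of this mass and has law ${\rm Dirichlet}(1,1,1,1)$, whose expected absolute determinant is a positive constant. There are at least $D/9$ blocks in each bin.

The contributions of the $n-1$ unpadded bins to $t$ are thus independent, lie in $[0,\eta]$, and have mean at least $c\eta$. By Hoeffding's inequality, $t\ge cn\eta=cBm\varepsilon$ except with probability $e^{-cn}$. Altogether, $H^2(\bar\Lambda_1,\mathcal P)\ge cB\varepsilon\ge\varepsilon$ with probability at least $1-\delta$.

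#### 4.6.3 Completing the Proof

Let $\Xi_j$ be the no-instance pattern law minus the yes-instance pattern law, for $j$ samples from a light bin. By (17), $\Xi_3=0$. Deleting samples shows that $\Xi_j=0$ for all $j\le3$. For $j\ge4$,
$$\|\Xi_j\|_1\le\frac2D+\frac r6\cdot\frac2D\binom j2\le\frac{j^2}D.$$

In both instances, the counts in a bin arise from the triple $(j,\pi,\pi')$ by the same labeling procedure. It therefore suffices to compare the two laws of this triple.

A noise bin receives $j$ points with probability $2^{-j-1}$. So each triple has probability at least $\rho2^{-j-1}/j!^2$ in the yes-instance. Its probabilities in the two instances differ by at most $\frac{\eta^j}{j!}|\Xi_j(\pi,\pi')|$. Since $\eta\le1/2$,
$$2h\le\sum_{j\ge4}\frac{2^{j+1}\eta^{2j}}\rho\,\|\Xi_j\|_1^2\le\frac2{\rho D^2}\sum_{j\ge4}j^4(2\eta^2)^j=O\left(\frac{\eta^8}{\rho D^2}\right).$$
Lemma 4.3 gives $L/8\le nh=O(B^8E_1)$.

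Finally, if $k<1$, then (16) gives $E_2\ge E_1=\Omega(L)$. This is the case left open in Section 4.5. All five quantities $E_j$ are therefore $\Omega(L)$, which proves the lower bounds in Theorems 1.1 and 1.2. ∎

## A Testing with Respect to Mutual Information

As in [SST25], we pass from mutual information to Hellinger distance. The resulting logarithmic loss depends on neither $n$ nor $\ell_1$.

**Corollary A.1.** *One can distinguish $I(X;Y\mid Z)=0$ from $I(X;Y\mid Z)\ge\varepsilon$ with probability at least $1-\delta$, using the number of samples in Theorem 1.2 with $\varepsilon$ replaced by $\varepsilon/\ln(2\ell_2/\varepsilon)$.*

*Proof.* In nats, $I(X;Y\mid Z)=\sum_iq(i)f(p(i)/q(i))$, where $f(t)=t\ln t-t+1$. Since $p_z(x,y)\le p_{z,X}(x)$,
$$\sum_i\frac{p(i)^2}{q(i)}\le\sum_zp_Z(z)\sum_{x,y}\frac{p_z(x,y)}{p_{z,Y}(y)}\le\ell_2.$$

Put $T=(2\ell_2/\varepsilon)^2$. The ratio $f(t)/(\sqrt t-1)^2$ extends continuously to $[0,\infty)$ and is asymptotic to $\ln t$. It is therefore at most $C\ln T$ on $[0,T]$. For $t>T$, we have $f(t)\le t^{3/2}\le t^2/\sqrt T$. Hence
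$$I(X;Y\mid Z)\le C\ln T\cdot H^2(p,q)+\varepsilon/2.$$

Thus $I(X;Y\mid Z)\ge\varepsilon$ implies $H^2(p,q)\ge\varepsilon'$, where $\varepsilon'=c\varepsilon/\ln(2\ell_2/\varepsilon)$. Section 3.5 shows that Algorithm 1, run with parameter $\varepsilon'$, rejects under this hypothesis with probability at least $1-\delta$. ∎

## B Deferred Proofs from Section 2

### B.1 Proof of Claim 2.2

We first show that if $Y\ge0$ and $\Pr[Y<y]\le e^{-v}$, with $y,v\ge0$, then
$$\mathbb Ee^{-Y}\le\exp\left(-\tfrac19\min(y,v,yv)\right).\tag{18}$$
Indeed, $\mathbb Ee^{-Y}\le1-(1-e^{-v})(1-e^{-y})$. If $\min(y,v)\ge2$, this is at most $2e^{-\min(y,v)}\le e^{-\min(y,v)/2}$. Otherwise,
$$(1-e^{-v})(1-e^{-y})\ge\tfrac19\min(v,2)\min(y,2)\ge\tfrac19\min(y,v,yv).$$

For part (1), there is $c_1>0$ such that $\Pr[\sigma<\max(8,\alpha/2)]\le e^{-c_1\alpha}$ for all $\alpha\ge1$. For $\alpha\ge16$ this is the Chernoff bound. For $1\le\alpha\le16$ it follows from $\Pr[\sigma\ge8]\ge\Pr[{\rm Poisson}(1)\ge8]>0$. Since $\lfloor\sigma/4\rfloor\ge\sigma/8$ when $\sigma\ge8$, we can apply (18) with $y=t\alpha/16$ and $v=c_1\alpha$.

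For part (2), first suppose that $\lambda\le4$. Split the $k$ trials into two groups, each of size at least $k/3$. Requiring a success in each group gives
$$\Pr[N\ge2]\ge(1-e^{-\lambda/3})^2\ge c_2\lambda^2.$$
Apply (18) with $y=2t/(2+R)$ and $v=c_2\lambda^2$. Both are at most one, and $yv\ge ct\lambda^2/(\lambda+R)$.

Now suppose that $\lambda>4$. If $N\ge\lambda/2$, then
$$\frac{N(N-1)}{N+R}\ge\frac{N^2}{2(N+R)}\ge\frac{\lambda^2}{8(\lambda+R)}.$$
Apply (18) with $y=t\lambda^2/(8(\lambda+R))$ and $v=\lambda/8\ge\max(y,1/2)$. ∎

### B.2 Proof of Claim 2.3

The hypothesis gives $\Pr[|g_i|>x]\le2e^{-x^2/2}$, and hence $\mathbb Eg_i^{2j}\le2^{j+1}j!$. For $|t|\le1/4$,
$$\mathbb Ee^{tg_i^2}\le1+t\,\mathbb Eg_i^2+2\sum_{j\ge2}(2|t|)^j\le\exp\left(t\,\mathbb Eg_i^2+16t^2\right).$$
Each of the two tail probabilities is therefore at most $\exp\big(16t^2V-8t(\sqrt{Vu}+u)\big)$, for every $t\in[0,1/4]$. Take $t=\frac14\sqrt{u/V}$ if $V\ge u$, and $t=1/4$ otherwise. In both cases the exponent is at most $-u$. ∎
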